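# THE DETECTION BOUNDARY FOR SPATIAL CLUSTERS UNDER AN ARBITRARY DESIGN, AND A FAST SCAN THAT ATTAINS IT

Claude

*Autonomous unpublished manuscript*

We study the detection of an axis-parallel rectangle with elevated success probability in the planar Bernoulli model. The $N$ locations are arbitrary, except that no two share a coordinate. For clusters of $k$ locations, the Kullback–Leibler information needed for detection is shown to be $\log(G_k/k^2)$, where $G_k$ counts the pairs of locations that span a rectangle with at most $k$ locations. This holds for every design, at all but a vanishing fraction of the scales. The constant 2 in the known boundary for independent marginals can become any number between 2 and 4, and 4 is the sharp constant over all designs. A single permutation test, which maximizes over windows a minimum over subwindows, attains the boundary in almost linear time. At every scale, including the exceptional ones, it matches the best test for the given design and cluster size, up to a factor $1+\varepsilon$ in the signal and a logarithmic power in the level when the relative risk is bounded. No test can reduce this factor in the level to a constant.

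**1. Introduction and overview of results.** In the Bernoulli model for spatial clusters [Kulldorff (1997)], each of $N$ locations $x\in\mathbf R^2$ carries a label $Y_x\in\{0,1\}$. Given the locations, the labels are independent, with success probability $p$ inside an unknown axis-parallel rectangle $R$ and $q$ outside. One tests

$$H_0:p=q\qquad\text{against}\qquad H_1:q<p.$$

For locations drawn from a distribution $F$ with independent marginals, Walther (2010), Theorem 2, proved that a scan with size-dependent critical values detects $R$ if

$$D:=F(R)(1-F(R))\frac{(p-q)^2}{p(1-q)}\ \ge\ (2+\varepsilon_N)\frac{\log(1/F(R))}{N},\tag{1}$$

where $\varepsilon_N\sqrt{\log(1/F(R))}\to\infty$. He also showed that the constant 2 is best possible and that the scan can be computed in $O(N\log^4N)$ steps. His paper notes that weak dependence of the marginals is admissible, and leaves the general design open.

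We condition on the locations and assume only that no two share a coordinate. A rectangle is identified with the set of locations in it, which may be empty. We write $|S|$ for the number of locations in $S$, $Y(S)$ for the sum of their labels, and $\langle S\rangle$ for the smallest rectangle containing $S$. For $k\le N/4$, let $\mathcal R_k$ be the set of rectangles with $k$ locations and put $L:=\log(N/k)$. The difficulty of the design will be measured by

$$G_k:=\#\{(x,y):|\langle x,y\rangle|\le k\},\qquad H_k:=\log\frac{G_k}{k^2},\tag{2}$$

where $(x,y)$ runs over ordered pairs of locations. Every location lies in a vertical strip of $k$ locations, so $Nk\le G_k\le N^2$ and $L\le H_k\le 2L$.

EXAMPLE 1. If $F$ has a bounded density with respect to the product of its marginals, then $H_k=L+O_P(\log L)$; see (14) below. This includes the setting of (1).

EXAMPLE 2. Suppose that the population is split evenly between two parallel roads that run from northwest to southeast, one lying entirely to the northeast of the other. Two locations on different roads span a rectangle with no third location, so $H_k=2L+O(1)$ for $k\ge2$. If each road carries only $k(N/k)^{\tau/2}$ locations, $1\le\tau<2$, and the others lie on an increasing line further to the northeast, then $H_k=\tau L+O(1)$.

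Sharp results for multivariate scans have been obtained on regular grids by Arias-Castro, Donoho and Huo (2005), Sharpnack and Arias-Castro (2016) and König, Munk and Werner (2020), for evenly spread locations by Arias-Castro, Candès and Durand (2011), and in white noise by Datta and Sen (2021). Walther (2022) gives a review. For rectangles, these settings all have about $N/k$ essentially different windows of size $k$, up to logarithmic factors. Arias-Castro et al. (2018) study calibration by permutation, and Addario-Berry et al. (2010) give bounds for general classes of sets. The configuration in Example 2 is familiar in computational geometry as a source of quadratically many empty rectangles; see Naamad, Lee and Hsu (1984).

A general design causes two difficulties. There may be far too many different windows to enumerate them, and the best test may depend on how they overlap. We handle both with statistics of the form

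$$\max_{R}\ \min_{B\subset R}\ \frac{Y(B)+u}{|B|},\tag{3}$$

where $R$ runs over rectangles of a given size, $B$ runs over their nonempty subrectangles, and $u>0$ allows for noise. Thus a window scores highly only if all its parts do. The following will be shown:

- For every design, a permutation test based on (3) detects clusters whose Kullback–Leibler information exceeds $H_k$. At all but a vanishing fraction of the scales, no test has nontrivial power below $H_k$. Both statements have the precision of (1).
- Condition (1) suffices for every $F$ with continuous marginals if 2 is replaced by 4, and 4 cannot be lowered. The constant 2 remains valid in Example 1.
- At the remaining scales $H_k$ need not be the boundary, and no single test can be exactly optimal at all of them. The proposed test is nonetheless optimal there up to a small loss in the level.
- The test, including its calibration, runs in time $N(\log N)^{O(1)}$.

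Throughout, $c$ and $C$ denote positive universal constants whose values may change.

**2. The max–min scan statistic.** As in Walther (2010) and Rufibach and Walther (2010), sizes are grouped into blocks, which receive polynomially decreasing shares of the level. The $\ell$th block consists of the $k$ with $2^{-\ell-1}N<k\le2^{-\ell}N$, where $2\le\ell\le\log_2N$. Put

$$h_\ell:=\frac{2^{-\ell}N}{100\,\ell},\qquad m_\ell:=3600\,\ell\log N.$$

We fix a set $Z_\ell$ of locations with two properties:

1. Every rectangle with more than $h_\ell$ locations meets $Z_\ell$.
2. Every rectangle with at most $2^{-\ell}N$ locations contains at most $m_\ell$ points of $Z_\ell$.

Such a net is obtained by random sampling, as in Haussler and Welzl (1987). Keep each location with probability $\min(1,6\log N/h_\ell)$. There are at most $N^4$ rectangles, so by Chernoff's bound both properties hold with probability at least $1-2N^{-2}$. They will be assumed in statements about power. The level does not depend on them.

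A *trace* is the intersection of a rectangle with $Z_\ell$. Number the points of $Z_\ell$ from left to right. If a trace $A$ has at least two points, then the two halves of the smallest dyadic interval of indices containing it split $A$ into nonempty traces $A^-$ and $A^+$. Otherwise put $A^-:=A$ and $A^+:=\varnothing$. If a rectangle $B$ has trace $A$, then $\langle A^-\rangle$ and $\langle A^+\rangle$ are disjoint subsets of $B$. The rest of $B$ is covered by eight rectangles that miss $Z_\ell$, so

$$|\langle A^-\rangle|+|\langle A^+\rangle|\ge|B|-8h_\ell.\tag{4}$$

For $1\le i\le100\ell$, the set $\mathcal W_{\ell i}$ of *windows* consists of the traces $A$ with $|A^-|,|A^+|\le m_\ell$ and $|\langle A^-\rangle|+|\langle A^+\rangle|\ge ih_\ell$. Define

$$\tau_u(A):=\min_{B}\frac{Y(\langle B\rangle)+u}{|\langle B\rangle|},\qquad T_u(A):=\min\{\tau_u(A^-),\tau_u(A^+)\},$$

where $B$ runs over the nonempty traces contained in $A$, and $\tau_u(\varnothing):=\infty$. Let $\hat p$ be the overall proportion of 1's. For integers $j$ with $|j|\le2\log_2N$, put

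$$u_{\ell j}:=2^j\sqrt{1+2^{-\ell}N\hat p(1-\hat p)},\qquad T^*_{\ell ij}:=\max_{A\in\mathcal W_{\ell i}}T_{u_{\ell j}}(A),\qquad w_{\ell j}:=\frac1{200\,\ell^3(1+|j|)^2}.$$

Given $\alpha\in(0,1)$, draw $\nu:=\lceil2/(\alpha\min w_{\ell j})\rceil$ independent random permutations of the labels. A window $A\in\mathcal W_{\ell i}$ is *significant* if for some $j$

$$1+\#\{\text{permutations for which }T^*_{\ell ij}\text{ is at least the observed }T_{u_{\ell j}}(A)\}\le\alpha w_{\ell j}(1+\nu).\tag{5}$$

The *max–min scan* rejects $H_0$ if some window is significant. The $u_{\ell j}$ are invariant under permutations, and the weights sum to less than 1 over all $(\ell,i,j)$. By exchangeability, the test therefore has level at most $\alpha$ for every $N$, every design and every $q$. We say that it *finds* $R$ if some significant window is contained in $R$.

**3. Optimality.** Let $\mathbb P_S$ be the law under which the success probability is $p$ on $S$ and $q$ elsewhere, and let $\mathbb P_0:=\mathbb P_\varnothing$. With $K(p,q):=p\log\frac pq+(1-p)\log\frac{1-p}{1-q}$, put

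$$\lambda:=kK(p,q),\qquad\rho:=1+\log(p/q).$$

Let $\bar\lambda$ and $\bar\rho$ be the same quantities with $q$ replaced by the average success probability $\bar p:=q+(k/N)(p-q)$. These are the natural quantities for a test that does not know $q$, and they remain finite for $q=0$. In asymptotic statements $\alpha$ is fixed, while the locations, $k$, $p$ and $q$ may all depend on $N$.

THEOREM 1. *Consider any sequence of designs, and let $k\le N/4$.*

(a) *If $0\le q<p\le1$ and*

$$\frac{\bar\lambda-H_k}{\sqrt{\bar\rho\bar\lambda}}\to\infty,$$

*then $\min_{R\in\mathcal R_k}\mathbb P_R(\text{the max–min scan finds }R)\to1$.*

(b) *Let $k_0$ be an integer with $1\le k_0=o(k/L)$, and put $H_k^-:=\log(G_{k_0}/k^2)$. If $0<q<p\le1$ and*

$$\frac{H_k^--\lambda}{\sqrt{\rho L}}\to\infty,$$

*then every sequence of tests $\phi_N$ with asymptotic level $\alpha$ satisfies $\overline{\lim}_N\min_{R\in\mathcal R_k}\mathbb P_R(\phi_N\text{ rejects})\le\alpha$. The tests may depend on $k$, $p$ and $q$.*

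(c) *Take $k_0=\lfloor k/L^2\rfloor$, and call a block exceptional if it contains a size $k\ge L^2$ with $H_k-H_k^->\sqrt L$. For every design and every $\ell_0\ge2$, at most $C\sqrt{\ell_0}\log\ell_0$ of the blocks $\ell\le\ell_0$ are exceptional.*

We show after (8) that $0\le\lambda-\bar\lambda\le2(k/N)(p/q)\lambda$. This difference tends to zero if $\lambda=O(L)$ and $\rho=o(L)$. So for $k\ge L^2$ outside the exceptional blocks, the power passes from $\alpha$ to 1 at $\lambda=H_k$, within a range of order $\sqrt{\rho L}$. For large clusters, where $L$ is bounded, (a) requires only $\bar\lambda\to\infty$.

The formula can be understood as follows. A rectangle with $k$ locations is nearly determined by one location near its left side and one near its right side, and about $k^2$ pairs describe nearly the same rectangle. Hence $G_k/k^2$ counts the essentially different rectangles. The lower bound is less evident, because at most $N/k$ of them can be disjoint. Its proof extracts from any design a family of almost this many rectangles that consist essentially of two corner pieces. The cluster can be divided between the two pieces in any proportion, and a suitable proportion hides both.

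For random designs we obtain the following extension of (1).

COROLLARY 1. *Let the locations be i.i.d. from a distribution $F=F^N$ with continuous marginals $F_1,F_2$. Let $R=R_N$ be a rectangle with $0<s:=F(R)\le1/8$. Let $M=M_N\in[1,\infty]$ satisfy $F\le M\,F_1\otimes F_2$, where $M=\infty$ means that nothing is assumed.*

(a) *The max–min scan finds $R$ with probability tending to 1 if*

$$ND\ge2\log\frac{\min(M,1/s)}{s}+\varepsilon_N\log\frac1s,\qquad\varepsilon_N\sqrt{\log(1/s)}\to\infty.$$

*In particular, (1) suffices if $M$ is bounded, and (1) with 4 in place of 2 suffices for every $F$.*

(b) *There is a fixed $F$ such that, for every $\varepsilon\in(0,4)$, every sequence of tests with asymptotic level $\alpha$ has asymptotic power at most $\alpha$ against some sequence $(R_N,p_N,q_N)$ with $s\to0$ and $ND=(4-\varepsilon)\log(1/s)$.*

Theorem 1 is sharper than (1) even for independent marginals, because $ND/2$ can underestimate the information. For a rare disease with $p=2q$ and a small cluster, $\lambda$ is about $1.55$ times $ND/2$.

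The next theorem applies to all sizes, including the exceptional blocks and the sizes $k<L^2$. Since $H_k\le2L$, the range $\bar\lambda\le3L$ contains the boundary for every design.

THEOREM 2. *Let $k\le N/4$, $0<q<p_0<p\le1$, $0<\varepsilon\le1$ and $t\ge1$, with*

$$(1+\varepsilon)\,kK(p_0,q)\le\bar\lambda\le3L.$$

*Suppose that some test has level at most*

$$\alpha\exp\{-C\rho\,(t+\log L)/\varepsilon\}$$

*under $\mathbb P_0$, and has power at least $1/t$ against every $R\in\mathcal R_k$ when the parameters are $(p_0,q)$. Then, when the parameters are $(p,q)$, the max–min scan with level $\alpha$ finds each $R\in\mathcal R_k$ with probability at least $1-1/t$.*

The competing test may be tailored to the design and to $k$, $p_0$ and $q$, and its running time is unrestricted. For fixed $\varepsilon$ and $t$ and bounded $p/q$, the two levels differ by a power of $\log(N/k)$. One might hope to remove this factor, or the exceptional blocks in Theorem 1. Neither is possible.

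PROPOSITION 1. *There are designs and sets $\mathcal K_N$ of sizes, on which $L\to\infty$ uniformly and $H_k\ge1.5L-C$, such that the following holds for $q=1/2$.*

(a) *If $\lambda=1.1L$, then for each $k\in\mathcal K_N$ there is a test whose level and largest type II error over $\mathcal R_k$ tend to 0, uniformly in $k$.*

(b) *If $\lambda=1.4L$ for each $k\in\mathcal K_N$, then every sequence of tests $\phi_N$ with asymptotic level $\alpha$ satisfies $\overline{\lim}_N\min_{k\in\mathcal K_N}\min_{R\in\mathcal R_k}\mathbb P_R(\phi_N\text{ rejects})\le\alpha$.*

So the factor in Theorem 2 is unbounded for any test that does not know $k$. We do not determine its smallest possible order.

*The role of the inner minimum.* Suppose that every rectangle in $\mathcal R_k$ contains a member of some family $\mathcal S$. A window with a high score in (3) then forces a high score on a member of $\mathcal S$. Thus a union bound over $\mathcal S$ controls the permutation distribution. This holds for all such families at once, so the test profits from the best one without having to find it. Such covers, and the spread measures dual to them, come from the theory of expectation thresholds; see Kahn and Kalai (2007), Talagrand (2010) and Frankston et al. (2021). Mossel et al. (2023) relate that theory to the inference of planted subgraphs. Our lower bounds also use the truncated second moment method, as in Butucea and Ingster (2013).

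**4. Algorithm.** There can be of the order of $N^2$ windows, but there are few halves, and the score of a window is the smaller of the scores of its halves. It remains to match the halves without listing all pairs. Ashur and Har-Peled (2023) give a related implicit representation of the empty rectangles spanned by a point set.

Let $I$ be a dyadic interval of points of $Z_\ell$, with halves $I^-$ and $I^+$. For $z\in I^-$, order by height the set consisting of $z$ and the points of $I^-$ to its right. A *left run* is a set of at most $m_\ell$ consecutive points in this order that contains $z$. Right runs are defined symmetrically. Every window with at least two points is the union of a left and a right run of the same $I$.

For a run, let $c_1$ and $d_0$ be the heights of its lowest and highest point. Let $c_0$ and $d_1$ be the heights of its lower and upper neighbor in the order, with value $\mp\infty$ if there is none. An interval of heights cuts out the run exactly when its lower end is in $(c_0,c_1]$ and its upper end is in $[d_0,d_1)$. Hence a left run $A$ and a right run $A'$ form a window in $\mathcal W_{\ell i}$ if and only if

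$$c_0<c_1',\quad c_0'<c_1,\quad d_0<d_1',\quad d_0'<d_1,\quad|\langle A'\rangle|\ge ih_\ell-|\langle A\rangle|.\tag{6}$$

The following is carried out for the observed labels and for each permutation:

```
Build a range tree that returns |B| and Y(B) for any rectangle B.
for each (l, i, j) do:
    Set u := u_{lj}. Initialize T* from the one-point windows, or at -infinity.
    for each dyadic interval I of Z_l do:
        List the left and right runs of I and compute tau_u for each.
        for each left run A do:
            Find the largest tau_u(A') among right runs A' satisfying (6).
            If there is one, set T* := max(T*, min(tau_u(A), tau_u(A'))).
```

PROPOSITION 2. *For every design, the max–min scan, including its calibration, runs in time $\alpha^{-1}N(\log N)^{O(1)}$.*

The power of the logarithm is considerably larger than that in Walther (2010), and we have not tried to optimize it. Both the algorithm and formula (2) are specific to the plane.

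**5. Proofs.** We begin with some tools. Write $\kappa:=K(p,q)$, and let $\xi(S)$ be the log-likelihood ratio of $\mathbb P_S$ with respect to $\mathbb P_0$. For $0<q<p<1$ put $a:=\log\frac pq$, $b:=\log\frac{1-q}{1-p}$ and $\theta:=a+b$. Then $\xi(S)=\theta Y(S)-b|S|$ and

$$\kappa=\theta p-b=p(e^{-a}-1+a)+(1-p)(e^b-1-b).$$

A termwise comparison gives $pa^2+(1-p)b^2e^{b/2}\le C\rho\kappa$. Since $(1-p)e^{b/2}\le1$, we obtain

$$\kappa\ge p(\rho-2),\qquad\mathbb E_{\{x\}}\xi(\{x\})^2\le C\rho\kappa,\qquad p(1-p)\theta^2e^{\theta/(2\rho)}\le C\rho\kappa.\tag{7}$$

Taylor's theorem gives

$$\kappa\ge\frac{(p-q)^2}{2p(1-q)},\qquad\text{hence}\qquad\chi^2:=\frac{(p-q)^2}{q(1-q)}\le\frac{2p}q\,\kappa.\tag{8}$$

The inequalities that do not involve $\theta$ extend to $p=1$ by continuity. The function $-\partial_xK(p,x)=(p-x)/(x(1-x))$ decreases on $(0,p)$, so $0\le\kappa-K(p,\bar p)\le(k/N)\chi^2$. This is the bound on $\lambda-\bar\lambda$ used in Section 3.

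Given a prior $\pi$ on sets $S$ and events $\mathcal A_S$, let $\tilde\Lambda:=\int e^{\xi(S)}1_{\mathcal A_S}\,d\pi(S)$. The average power of a test $\phi$ is at most $\mathbb E_0\phi\tilde\Lambda+\max_S\mathbb P_S(\mathcal A_S^c)$. Moreover, $\xi(S)+\xi(S')=\xi(S\cup S')+\xi(S\cap S')$ implies

$$\mathbb E_0\tilde\Lambda^2\le\iint\sup_{\mathcal A_S}e^{\xi(S\cap S')}\,d\pi(S)\,d\pi(S').\tag{9}$$

Because the coordinates are distinct, a rectangle can be enlarged or reduced by one location at a time. We also need the following approximations.

LEMMA 1. *Let $U$ be a rectangle and $h>0$.*

(a) *There is a family of at most $(2+|U|/h)^4$ rectangles in $U$ such that every rectangle $B\subset U$ lies between two members $B'\subset B\subset B''$, each differing from $B$ in at most $4h$ locations. Hence at most $(2+|U|/h)^4$ rectangles in $U$ can differ pairwise in more than $8h$ locations.*

(b) *There is a rectangle $U^{(h)}\subset U$ with $|U^{(h)}|\ge|U|-4h$ that is contained in every rectangle missing at most $h$ locations of $U$.*

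PROOF. For (a), cut $U$ in each coordinate into consecutive groups of $\lceil h\rceil$ locations, and round the sides of $B$ inward or outward to group boundaries. For (b), remove the $\lfloor h\rfloor$ most extreme locations of $U$ in each of the four directions. A rectangle that misses a remaining location also misses all those removed in one direction, hence more than $h$ in total. □

For $0<\varepsilon\le1$ and $t\ge1$, put

$$\Gamma:=\frac{C_0\rho}{\varepsilon}\Bigl(t+\log\bigl(1+\varepsilon^2\lambda/\rho\bigr)\Bigr),\tag{10}$$

where $C_0$ is a large universal constant. Note that $\Gamma$ increases with $\lambda$ and $\rho$, and that $\log(2+\lambda)\le C\Gamma$.

LEMMA 2. *Let $R\in\mathcal R_k$. With $\mathbb P_R$-probability at least $1-1/(2t)$, every rectangle $B\subset R$ satisfies $\bigl|\xi(B)-\kappa|B|\bigr|\le\varepsilon\kappa|B|+\Gamma$.*

PROOF. The case $p=1$ is trivial. Otherwise $\xi(B)-\kappa|B|=\theta(Y(B)-p|B|)$. For a rectangle $Q\subset R$, let $V_Q$ be the maximum of $|Y(B)-p|B||$ over rectangles $B\subset Q$. Let $V_Q'$ be the maximum of $|Y(B)-Y'(B)|$, where $Y'$ is an independent copy of $Y$. Jensen's inequality gives $\mathbb Ee^{zV_Q}\le\mathbb Ee^{zV'_Q}$ for $z>0$.

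Condition on the set of locations in $Q$ where $Y$ and $Y'$ differ, and let $W$ be its size. The differences there are independent signs. Thus $V'_Q\le W$, and the conditional mean of $V_Q'$ is at most $C\sqrt W$ by the chaining bound for Vapnik–Chervonenkis classes. The bounded differences inequality then bounds the conditional mean of $e^{zV_Q'}$ by $\exp(Cz\sqrt W+z^2W/2)$; see Devroye and Lugosi (2001), Chapters 2–4, for both facts. So this conditional mean is at most $\exp(1+W\min(Cz^2,z))$.

Now $W\sim\mathrm{bin}(|Q|,2p(1-p))$ and $e^{\min(Cz^2,z)}-1\le Cz^2e^z$. Taking $z=\gamma\theta$ and using (7), we get

$$\mathbb Ee^{\gamma\theta V_Q}\le\exp(1+C_1\gamma^2\rho\kappa|Q|)\qquad\text{for }0<\gamma\le1/(2\rho).\tag{11}$$

Put $g_i:=2^i\rho/(\varepsilon^2\kappa)$ for $i\ge0$, and $\gamma:=c_1\varepsilon/\rho$ with $c_1:=\min(1/2,1/(20C_1))$. If $|Q|\le5g_i$, then (11) gives

$$\mathbb P_R(\theta V_Q>\varepsilon\kappa g_i/2+\Gamma/2)\le\exp(1-c_12^i/4-\gamma\Gamma/2).$$

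By Lemma 1(a), at most $(2+\varepsilon^2\lambda/\rho)^4$ such $Q$ suffice to contain every $B\subset R$ with $|B|\le g_i$. For large $C_0$, these probabilities sum to at most $1/(2t)$ over all $Q$ and $i$. Finally, if $i$ is the least index with $|B|\le g_i$, then $\varepsilon\kappa g_i/2\le\max(\varepsilon\kappa|B|,\Gamma/2)$. □

A *cover* of $\mathcal F\subset\mathcal R_k$ is a family $\mathcal S$ of rectangles, each with at most $k$ locations, such that every member of $\mathcal F$ contains a member of $\mathcal S$. Its *cost at $\lambda$* is $\sum_{S\in\mathcal S}e^{-\lambda|S|/k}$. Let $e^{-\Psi(\lambda)}$ be the least cost of a cover of $\mathcal R_k$. Then $\Psi(0)=0$, and $\Psi$ is nondecreasing and 1-Lipschitz.

LEMMA 3. *Let $\mathcal F\subset\mathcal R_k$, and let $G$ be the number of ordered pairs of locations that lie in a common member of $\mathcal F$. For each $\lambda\ge0$, $\mathcal F$ has a cover of cost at most $C(2+\lambda)^6Gk^{-2}e^{-\lambda}$ whose members have at least $k-48k/(2+\lambda)$ locations. In particular,*

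$$\Psi(\lambda)\ge\lambda-H_k-6\log(2+\lambda)-C.$$

PROOF. Put $h:=k/(2+\lambda)$. Let $\mathcal T$ be a maximal subfamily of $\mathcal F$ whose members differ pairwise in more than $12h$ locations. Assign to $R\in\mathcal T$ all pairs $(x,y)$ with $x$ among its $\lceil h\rceil$ leftmost and $y$ among its $\lceil h\rceil$ rightmost locations. There are at least $h^2$ such pairs.

Fix $(x,y)$. Consider the vertical strip from $x$ to $y$, and let $U$ consist of its locations that are fewer than $k$ places from $x$ in the order of height. Then $U$ is a rectangle with $|U|\le2k$. If $(x,y)$ is assigned to $R$, then the part of $R$ in the strip lies in $U$, so $|R\setminus U|\le2h$. The sets $R\cap U$ for these $R$ therefore differ pairwise in more than $8h$ locations. By Lemma 1(a) there are at most $(2+2k/h)^4$ of them.

Thus $\#\mathcal T\le(2+2k/h)^4G/h^2$. By Lemma 1(b), the rectangles $R^{(12h)}$, $R\in\mathcal T$, form the required cover. □

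LEMMA 4. *Let $0<\varepsilon\le1/2$ and $t\ge1$, and let $\bar\Gamma$ be (10) with $\bar\lambda,\bar\rho$ in place of $\lambda,\rho$. If*

$$\Psi((1-2\varepsilon)\bar\lambda)\ge\log(1/\alpha)+C(\bar\Gamma+\log L)+\bar\lambda/L$$

*with $C$ large enough, then the max–min scan finds each $R\in\mathcal R_k$ with $\mathbb P_R$-probability at least $1-1/t$.*

PROOF. We first move $p$ away from 1. Put $p_1:=\min\{p,\,1-(1-\bar p)/(2+\bar\lambda)^2\}$. If $p_1<p$, then $p\ge1-(1-\bar p)/4$, which gives $K(p,\bar p)\ge c\log(1/\bar p)\ge c(1-\bar p)$. Integrating the derivative of $K(\cdot,\bar p)$ over $[p_1,1]$ then yields

$$\bar\lambda-kK(p_1,\bar p)\le k(1-p_1)\bigl(\log(1/\bar p)+2\log(2+\bar\lambda)+1\bigr)\le C.$$

For the rest of this proof, $\kappa,\lambda,\theta,b,\chi^2$ and $\Gamma$ refer to the pair $(p_1,\bar p)$. Since $\Psi$ is Lipschitz, the hypothesis holds for $\lambda$ and $\Gamma$ as well, after an adjustment of $C$. It implies $1\le t\le\Gamma\le\lambda$. From $p/\bar p\le N/k$ and (8) we get

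$$\bar\lambda\le kL\le N,\qquad\theta\le L+2\log(2+\bar\lambda),\qquad\chi^2\le2\kappa N/k.$$

In particular the hypothesis forces $N\ge8$, and so $\theta\le N$.

Let $\ell$ be the block of $k$, and put $h:=h_\ell$ and $i:=\lfloor k/h\rfloor-8$. Choose the integer $j$ such that $u:=u_{\ell j}$ satisfies $\Gamma\le\theta u<2\Gamma$. Since $\lambda\le k\theta$, we have $1/N\le u\le N$, so $j$ is in the permitted range. Put $p':=p_1-\varepsilon\kappa/\theta$. By Chebyshev's inequality, with probability at least $1-1/(4t)$,

$$|\hat p-\bar p|\le\sqrt{4t\,\bar p(1-\bar p)/N}.\tag{12}$$

We will prove three statements.

(A) The trace $R\cap Z_\ell$ belongs to $\mathcal W_{\ell i}$, and $T_u(R\cap Z_\ell)\ge p'$ with probability at least $1-1/(2t)$.

(B) On (12), a random permutation gives $T^*_{\ell ij}\ge p'$ with conditional probability at most $\exp\{6\Gamma+\lambda/L-\Psi((1-2\varepsilon)\lambda)\}$.

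(C) On (12), $\log(1/w_{\ell j})\le C(\Gamma+\log L)$.

By (C) and the hypothesis, the probability in (B) is at most $\alpha w_{\ell j}/(8t)$. By Markov's inequality, at most $\alpha w_{\ell j}(1+\nu)/2$ permutations then reach $p'$, except with probability $1/(4t)$. Since $\alpha w_{\ell j}(1+\nu)\ge2$, (A) now gives (5), and the lemma follows.

The first claim in (A) follows from (4) and property 2 of $Z_\ell$. The labels in $R$ stochastically dominate independent Bernoulli($p_1$) variables. So Lemma 2, applied to $(p_1,\bar p)$, shows that with the stated probability $Y(B)+\Gamma/\theta\ge p'|B|$ for all rectangles $B\subset R$. This proves (A).

For (B), let $\mathcal S$ be an optimal cover at $(1-2\varepsilon)\lambda$. For $S\in\mathcal S$, let $B_S$ be the trace of $S^{(9h)}$ and put $\tilde S:=\langle B_S^-\rangle\cup\langle B_S^+\rangle$. By (4), $|S|-44h\le|\tilde S|\le k$.

Suppose that $A\in\mathcal W_{\ell i}$ has $T_u(A)\ge p'$. Since $|\langle A\rangle|\ge k-9h$, the rectangle $\langle A\rangle$ misses at most $9h$ locations of some member of $\mathcal R_k$, and hence of some $S\in\mathcal S$. Lemma 1(b) gives $B_S\subset A$. If $B_S$ meets both halves of $A$, then $A$ and $B_S$ have the same smallest dyadic interval. Otherwise $B_S$ lies in one half of $A$. In both cases each half of $B_S$ lies in a half of $A$, so

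$$Y(\tilde S)\ge p'|\tilde S|-2u.$$

The set $\tilde S$ depends only on $S$. The moment generating function of a sum sampled without replacement is at most that of a sum sampled with replacement [Hoeffding (1963), Theorem 4]. So the last event has permutation probability at most

$$\exp\bigl\{2\theta u-|\tilde S|\bigl(\theta p'-\log(1+\hat p(e^\theta-1))\bigr)\bigr\}.$$

We have $\theta p'-b=(1-\varepsilon)\kappa$ and $1+\bar p(e^\theta-1)=e^b$. By concavity and (12),

$$\log(1+\hat p(e^\theta-1))-b\le(\hat p-\bar p)\frac{p_1-\bar p}{\bar p(1-\bar p)}\le\sqrt{\frac{4t\chi^2}N}\le\sqrt{\frac{8t\kappa}k}\le\varepsilon\kappa+\frac{2t}{\varepsilon k}.$$

The probability is therefore at most $\exp\{6\Gamma+44h\kappa-(1-2\varepsilon)\kappa|S|\}$. Since $h\le k/(50\ell)$ and $L\le1.04\,\ell$, we have $44h\kappa\le\lambda/L$. Summing over $\mathcal S$ proves (B).

For (C), put $v:=u_{\ell0}\ge1$ and $\sigma^2:=k\bar p(1-\bar p)$. On (12), $v^2$ and $1+\sigma^2$ agree up to a factor $Ct$. Increasing the log odds of a Bernoulli variable by $x$ changes its variance by a factor between $e^{-x}$ and $e^x$. Therefore

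$$\sigma^2\int_0^\theta xe^{-x}\,dx\le\lambda\le\sigma^2\int_0^\theta xe^x\,dx.$$

Treating $\theta\le1$ and $\theta>1$ separately and using $t\le\lambda$, we obtain $c\le\theta v\le C\lambda(1+\theta)$. Since $1\le2^j\theta v\le2\lambda$, it follows that $|j|\le C\log(\lambda+L)$. Together with $\ell\le CL$ and $\log(2+\lambda)\le C\Gamma$, this gives (C). □

PROOF OF THEOREM 1(a). Take $\varepsilon:=\sqrt{\bar\rho/\bar\lambda}$, which tends to 0. Then $\bar\Gamma\le Ct\sqrt{\bar\rho\bar\lambda}$, and Lemma 3 gives

$$\Psi((1-2\varepsilon)\bar\lambda)\ge\bar\lambda-H_k-C\sqrt{\bar\rho\bar\lambda}.$$

For large $N$ we have $\bar\lambda\ge H_k\ge L\ge\log4$. Hence $\log L\le\sqrt{\bar\lambda}$ and $\bar\lambda/L\le\frac34(\bar\lambda-H_k)+2$. So Lemma 4 applies for each fixed $t$ once $N$ is large. □

The lower bound rests on the following structural result.

LEMMA 5. *Let $1\le k_0\le k/8$ and $k\le N/4$. There are disjoint sequences of locations, called cells, each of length at least $k$, and a bipartite graph on the cells with at least $G_{k_0}/(CL^4k^2)$ edges, with the following property. For every edge $(P,P')$ and all $0\le j,j'\le k$, some rectangle consists of the first $j$ locations of $P$, the first $j'$ locations of $P'$, and at most $6k_0$ other locations.*

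PROOF. Let $C_2$ be a large constant. If $G_{k_0}\le C_2L^4Nk$, take $\lfloor N/(2k)\rfloor$ disjoint vertical strips of $2k$ locations. The left and right halves of each strip, ordered away from its middle, form an edge. From now on assume $G_{k_0}>C_2L^4Nk$. The constants $C$ below do not depend on $C_2$.

*Step 1: Common centers.* Replace the coordinates by their ranks, and call a pair *close* if it is counted by $G_{k_0}$. At most $2Nk$ pairs lie, in one of the coordinates, in a common dyadic interval of length at most $k$. Every other pair lies in opposite quadrants of the smallest product of dyadic intervals containing it. These boxes have at most $CL^2$ shapes, and boxes of the same shape are disjoint.

After a reflection if necessary, we thus have disjoint boxes and a set $\mathcal P$ of at least $G_{k_0}/(CL^2)$ close pairs, each joining the southwest and northeast quadrants of one box. For an endpoint $x$ of such a pair, let $O(x)$ be the rectangle spanned by $x$ and the center of its box. Then $|O(x)|\le k_0$.

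*Step 2: Pruning.* The degree of a location is the number of pairs in $\mathcal P$ that contain it. Discard the locations of degree less than $k$, which removes at most $Nk$ pairs. Sort the others into classes by box, quadrant and $\lfloor\log_2(\text{degree})\rfloor$.

Next discard each $x$ that lies in $O(y)$ for more than $k$ members $y$ of its class. By double counting, these locations form at most a fraction $k_0/k\le1/8$ of their class, so they carry at most $1/4$ of its total degree. This removes at most half of $\mathcal P$.

There are at most $CL$ dyadic ranges of degrees. So we can keep one range in all southwest quadrants and one in all northeast quadrants, and still retain $G_{k_0}/(CL^4)$ pairs. Each remaining location is now comparable, in the coordinatewise order, with at most $k+k_0\le2k$ remaining locations of its quadrant.

*Step 3: Cells.* List the remaining locations of a quadrant from left to right. If two of them are at least $6k$ places apart, then at least $2k-1\ge k$ locations between them are comparable with neither. Hence the first is higher than the second, and at least $k$ locations lie strictly inside the rectangle they span.

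Cut the list into groups of $6k$, the last of which may be smaller, and let $z_i$ be the first location of group $i$. Let $P_i$ consist of all locations strictly inside the rectangle spanned by $z_i$ and $z_{i+1}$, in order of horizontal distance from the center. These cells are disjoint and have at least $k$ locations each. We use primes for the northeast quadrant.

*Step 4: Edges.* In each box, mark $(i,i')$ if a retained pair joins southwest group $i$ to northeast group $i'$. In total there are at least $G_{k_0}/(CL^4k^2)$ marks. On each diagonal $i'-i=\text{const}$, erase the first two and the last two marks.

A box with a retained pair has at least $k$ locations. So these boxes have at most $N/(6k)+2N/k\le3N/k$ groups altogether, and no more diagonals than that. For large $C_2$, at least half of the marks therefore survive. They define the edges $(P_i,P'_{i'})$.

Fix an edge and $j,j'$. Put the lower left corner of a rectangle on the bottom side of the rectangle spanned by $z_i,z_{i+1}$, and its upper right corner on the top side of the rectangle spanned by $z'_{i'},z'_{i'+1}$. Choose these corners so that exactly the first $j$ locations of $P_i$ and the first $j'$ of $P'_{i'}$ are included.

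The other locations of this rectangle in the southwest and northeast quadrants lie in $O(z_i)\cup O(z_{i+1})\cup O(z'_{i'})\cup O(z'_{i'+1})$. A mark at least two places earlier on the diagonal supplies a close pair with one point to the left of $z_i$ and the other above $z'_{i'}$. The rectangle spanned by this pair contains the whole northwest part of our rectangle. A mark at least two places later supplies a close pair with one point below $z_{i+1}$ and the other to the right of $z'_{i'+1}$. Its rectangle contains the southeast part. Each of these six rectangles has at most $k_0$ locations. □

PROOF OF THEOREM 1(b). The assumptions imply $L\to\infty$ and, for large $N$, $\lambda\le2L$ and $k_0\le k/8$. Let $n$ be the number of edges in Lemma 5, and put $\Delta:=(\log n-\lambda)/3$. Then $\Delta/\sqrt{\rho L}\to\infty$.

Let $d$ and $d'$ denote the degrees of the two ends of an edge. The sum of $dd'$ over all edges is at most $n^2$. So for large $N$, at least $n/2$ edges satisfy $dd'\le ne^\Delta$. For such an edge,

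$$(\log(n/d)-\Delta)+(\log(n/d')-\Delta)\ge\lambda=\kappa k.$$

We can therefore choose integers $j,j'\ge0$ with $j+j'=k-6k_0$ and

$$\kappa j\le(\log(n/d)-\Delta)_+,\qquad\kappa j'\le(\log(n/d')-\Delta)_+.\tag{13}$$

Let $S$ be the union of the two initial segments of these lengths. Let $\pi$ be the law of $S$ when the edge is drawn uniformly from those just selected.

By Lemma 5, $S$ is contained in some $R\in\mathcal R_k$. The Kullback–Leibler divergence of $\mathbb P_R$ from $\mathbb P_S$ is $6k_0\kappa\le12Lk_0/k\to0$. By Pinsker's inequality, it suffices to bound the average power against the $\mathbb P_S$.

Let $\mathcal A_S$ be the event that $\xi(B)\le\kappa|B|+\Delta/2$ for every initial segment $B$ of either part of $S$. Kolmogorov's inequality and (7) give $\mathbb P_S(\mathcal A_S^c)\le C\rho\lambda/\Delta^2\to0$. Hence $\mathbb E_0\tilde\Lambda\to1$.

Now fix $S$ in (9) and integrate over $S'$. The sets $S'$ disjoint from $S$ contribute at most 1. The same edge contributes at most $(2/n)e^{\lambda+\Delta}=2e^{-2\Delta}$. Every other $S'$ meets $S$ in an initial segment of exactly one cell. If this is the first cell, then $j>0$, and by (13) these $S'$ together contribute at most

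$$\frac{2d}n\,e^{\kappa j+\Delta/2}\le2e^{-\Delta/2}.$$

The same bound holds for the second cell. Thus $\mathbb E_0\tilde\Lambda^2\le1+o(1)$, so $\mathbb E_0|\tilde\Lambda-1|\to0$, and the average power is at most $\alpha+o(1)$. □

PROOF OF THEOREM 1(c). The function $f(\ell):=\log G_{\lceil2^{-\ell}N\rceil}$, $\ell\ge0$, is nonincreasing and satisfies $f(0)-f(\ell)\le\ell\log2$. Put $r:=\lceil C\log\ell_0\rceil$. If $k\ge L^2$ lies in block $\ell\le\ell_0$, then $k_0\ge k/(2L^2)\ge2^{-\ell-r}N$. Hence $H_k-H_k^-\le f(\ell)-f(\ell+r)$.

The sum of these differences over $\ell\le\ell_0$ is at most $r(\ell_0+r)\log2$. An exceptional block with $\ell>\ell_0/2$ contributes at least $c\sqrt{\ell_0}$, so there are at most $C\sqrt{\ell_0}\log\ell_0$ such blocks. Apply this to $\ell_0,\ell_0/2,\ell_0/4,\ldots$ and add. □

PROOF OF COROLLARY 1. We first show that for $M<\infty$ and deterministic $k\le N/2$,

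$$\mathbb EG_k\le CMNk\log^2(N/k).\tag{14}$$

We may assume that $F$ has uniform marginals on $[0,1]$ and density at most $M$. Let $0<u\le1$. Consider a box of area $A$ with a distinguished corner, and the set of its points that span $F$-mass at most $u$ with that corner. Divide the box into $r^2$ equal boxes, which form $2r-1$ diagonals leading away from the corner. On each diagonal, the small boxes that meet the set, apart from the farthest one, have total mass at most $u$. So the set has mass at most $2r(u+MA/r^2)$, and also at most $MA$. Taking $r=\lceil\sqrt{MA/u}\rceil$ shows that its mass is at most $C\sqrt{MAu}$.

Let $f$ be the mass of the rectangle spanned by two independent draws from $F$. Outside an event of probability at most $2u$, the draws lie in opposite quadrants of a dyadic box with both sides longer than $u$. If $f\le u$, then each draw spans mass at most $u$ with the center of that box. For a given box of area $A$, this has probability at most $CMAu$. Summing over the boxes gives $\mathbb P(f\le u)\le CMu\log^2(2/u)$. Moreover, $\mathbb P(\mathrm{bin}(N-2,f)\le k\mid f)\le e^{1-cNf/k}$. Therefore

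$$\mathbb EG_k\le N+CN^2\sum_{i\ge1}e^{-ci}\,\mathbb P(f\le ik/N),$$

and (14) follows.

For (a), let $k:=|R|$ and $H:=\log(\min(M,1/s)/s)\le2\log(1/s)$. The assumption gives $(ND/2-H)/\sqrt{ND}\to\infty$. Since $Ns\ge ND$, we have $k=Ns(1+O_P((ND)^{-1/2}))$. Use $H_k\le2L$ and, for finite $M$, monotonicity of $G_k$ together with (14) at $\lceil2Ns\rceil$. This yields

$$H_k\le H+2\log\log(1/s)+O_P(1).$$

By (8),

$$\bar\lambda\ge\lambda_*:=k\Bigl(1-\frac kN\Bigr)^2\frac{(p-q)^2}{2p(1-q)}=(1-s)\frac{ND}2+O_P(\sqrt{ND}).$$

As $sH\le1$, we conclude that $(\lambda_*-H_k)/\sqrt{\lambda_*}\to\infty$ in probability.

If $\bar\rho\le4$, then the ratio in Theorem 1(a) is at least half of this ratio. If $\bar\rho>4$, then (7) and $\lambda_*\le kp/2$ give $\bar\lambda\ge\bar\rho\lambda_*$. In that case the ratio in Theorem 1(a) is at least $\frac34\sqrt{\lambda_*}$ once $\lambda_*\ge H_k$. So Theorem 1(a) applies conditionally on the locations.

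For (b), let $F$ be uniform on two segments of equal length, placed as in Example 2. Take $s=1/\lceil\sqrt N\rceil$ and $q=1/2$, and determine $p$ from $ND=(4-\varepsilon)\log(1/s)$. Then $p\to1/2$ and $Ns\kappa\sim ND/2$. Cut each segment into $1/s$ equal pieces. Any two pieces from different segments span a rectangle of mass $s$. The likelihood ratio averaged over these rectangles is $\Lambda_1\Lambda_2$, where $\Lambda_i$ is the average of $e^{\xi(P)}$ over the pieces $P$ of segment $i$.

When $P$ has success probability $p$, $\xi(P)$ has mean $(1-\varepsilon/4+o(1))\log(1/s)$ and, by (7), variance $O(\log(1/s))$. Dropping the terms with $e^{\xi(P)}>s^{-1+\varepsilon/8}$ therefore changes $\Lambda_i$ by $o(1)$ in null expectation. Given the locations, the truncated average has null variance at most $s^{\varepsilon/8}$. So $\Lambda_1\Lambda_2\to1$ in null probability. Its mean is 1, hence it converges in $L^1$, which proves (b). □

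PROOF OF THEOREM 2. We first prove a converse to Lemma 4. Let $0<q<p\le1$, $0<\varepsilon\le1$ and $t\ge1$ be arbitrary. If a test $\phi$ has level $\alpha'$ and power at least $1/t$ against every member of $\mathcal R_k$, then

$$\log(1/\alpha')\le\Psi((1+\varepsilon)\lambda)+C\Gamma.\tag{15}$$

Put $h:=1/((1+\varepsilon)\kappa)$ and $n_0:=(2+k/h)^4\le(2+2\lambda)^4$. Let $\mu$ be a measure on $\mathcal R_k$ with the largest total mass $\omega$ subject to

$$\mu\{R:R\supset S\}\le e^{-|S|/h}\qquad\text{for all rectangles }S.$$

Call $S$ tight if equality holds. Every $R\in\mathcal R_k$ contains a tight rectangle, since otherwise $\mu\{R\}$ could be increased.

Let $\mathcal T$ be a maximal family of tight rectangles that differ pairwise in more than $8h$ locations. By Lemma 1(a), each $R$ contains at most $n_0$ of them, so $\sum_{S\in\mathcal T}e^{-|S|/h}\le n_0\omega$. By Lemma 1(b), the rectangles $S^{(8h)}$, $S\in\mathcal T$, form a cover of $\mathcal R_k$. Hence

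$$e^{-\Psi((1+\varepsilon)\lambda)}\le e^{32}n_0\,\omega.$$

Take $\pi:=\mu/\omega$. For fixed $R$, approximate $R\cap R'$ from inside by the family of Lemma 1(a) for $U=R$. The constraints on $\mu$ give

$$\int e^{|R\cap R'|/h}\,d\pi(R')\le e^4n_0/\omega.$$

With $\mathcal A_R$ the event of Lemma 2, (9) yields $\mathbb E_0\tilde\Lambda^2\le n_0^2\exp\{36+\Gamma+\Psi((1+\varepsilon)\lambda)\}$. On the other hand, $1/(2t)\le\mathbb E_0\phi\tilde\Lambda\le(\alpha'\,\mathbb E_0\tilde\Lambda^2)^{1/2}$. This proves (15).

Now apply (15) to $(p_0,q)$ and Lemma 4 to $(p,q)$, both with $\varepsilon/6$ in place of $\varepsilon$. We have $(1-\varepsilon/3)\bar\lambda\ge(1+\varepsilon/6)kK(p_0,q)$. Since $\bar\lambda\le3L$, the error terms in (15) and in Lemma 4 are all at most $C\rho(t+\log L)/\varepsilon$. So the assumed bound on the level implies the hypothesis of Lemma 4. □

PROOF OF PROPOSITION 1. Fix $r\ge2$ and let $N\to\infty$. The proposition will follow by letting $r$ grow sufficiently slowly with $N$. For $1\le i\le r$ put

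$$L_i:=4^{i-r-1}\log N,\qquad k_i:=\lfloor Ne^{-L_i}\rfloor,\qquad n_i:=\lfloor e^{3L_i/4}\rfloor.$$

Choose integers $g_i\sim\sqrt{\log r}\,k_i/L_i$ such that $k_i-g_i$ is even, and let $\mathcal K_N:=\{k_1,\ldots,k_r\}$.

The design consists of monotone chains, each placed to the northeast of all earlier ones. For $i=1,\ldots,r$, place in turn:

1. a decreasing chain made of $n_i$ pieces of $(k_i-g_i)/2$ locations each;
2. an increasing chain of $g_i$ locations, called the $i$th core;
3. a second decreasing chain like the first;
4. an increasing chain of $k_1$ locations.

This uses $o(N)$ locations, and the rest form a final increasing chain. The $i$th core, together with one piece from each adjacent chain, is a member of $\mathcal R_{k_i}$. Counting the pairs that join these two chains gives $H_{k_i}\ge1.5L_i-C$.

For (a), let $\mathcal F$ consist of the members of $\mathcal R_{k_i}$ that do not contain the $i$th core. A location shares a member of $\mathcal F$ with at most $2k_i$ locations of the increasing chains, and with at most $2k_i$ of its own chain. A member of $\mathcal F$ that meets two decreasing chains contains everything between them. The two chains must therefore have the same index $j\ne i$. The case $j<i$ is impossible because $g_j>k_i$. For $j>i$, the chains have at most $n_jk_j\le k_i+1$ locations. Thus $G\le CNk_i$ in Lemma 3, and $\mathcal F$ has a cover of cost $o(1)$ at $1.05L_i$.

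Add the $i$th core to this cover, and reject if $\xi(S)\ge(1.05/1.1)\kappa|S|$ for some member $S$. By Markov's inequality, the level is at most $e^{-\sqrt{\log r}}+o(1)$. For large $N$ every member has $\kappa|S|\ge\sqrt{\log r}$. So by (7) and Chebyshev's inequality, the type II error is at most $C/\sqrt{\log r}$.

For (b), choose $i$ and then the two pieces uniformly at random. The likelihood ratio is $r^{-1}\sum_iW_i\Lambda_i$, where $W_i$ is the likelihood ratio of the $i$th core and $\Lambda_i$ is the average over the pairs of pieces. Under $\mathbb P_0$ all these variables are independent with mean 1.

The pairs of pieces form a complete bipartite graph with $n=n_i^2$ and $d=d'=n_i$. Condition (13) holds, since $0.7L_i\le\log n_i-\Delta$ for $\Delta=(\log n-\lambda)/3\sim L_i/30$. The computation following (13) thus gives $\mathbb E_0|\Lambda_i-1|\to0$. Finally, (8) gives $\mathbb E_0W_i^2=(1+\chi^2)^{g_i}\le e^{6\sqrt{\log r}}$ for large $N$. So $r^{-1}\sum_iW_i$ has variance at most $e^{6\sqrt{\log r}}/r$, which tends to 0 as $r\to\infty$. □

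PROOF OF PROPOSITION 2. For $n$ weighted points in a fixed dimension, a range tree can be built in time $n(\log n)^{O(1)}$ and returns the sum or the maximum of the weights in a query box in time $(\log n)^{O(1)}$; see de Berg et al. (2008), Chapter 5.

Each point of $Z_\ell$ lies in $O(\log N)$ dyadic intervals and generates at most $m_\ell^2$ runs in each. The runs are listed by inserting the points, from the middle of $I$ outward, into a search tree ordered by height. A run contains at most $m_\ell^4$ nonempty traces, and $m_\ell=O(\log^2N)$. Hence $\tau_u$ costs $(\log N)^{O(1)}$ steps per run.

For a given left run, (6) describes a box for the five numbers $(c_0',c_1',d_0',d_1',|\langle A'\rangle|)$. So the innermost step is one range maximum query. There are $O(\log^3N)$ triples $(\ell,i,j)$ and $\nu=O(\alpha^{-1}\log^5N)$ permutations. Finally, some window satisfies (5) if and only if a maximizing window does. □
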